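\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{The Optimal Time--Space Tradeoff for\\ Dynamic Entropy-Encoded Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\le\log^* n$, we maintain an array of $n$ symbols from an alphabet $\Sigma$, with $O(1)$-time queries and $O(k)$-time updates, in
\[
\log\binom{|\Sigma|}{m}+\left(1+O\left(\frac{\log^{(k)}n}{\log n}\right)\right)\cdot H+O(n^{\eps}\log|\Sigma|)
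\]
bits. Here $H$ is the current empirical entropy, $m$ is the current number of distinct symbols, $\log^{(k)}$ is the $k$-times iterated logarithm, and $\eps>0$ is any constant. The best previous constant-time bound, due to Blelloch, Hu, Kuszmaul, Li, and Zhou, has multiplicative overhead $O(\log\log n/\log n)$ and additive term $n/\polylog n$.

Over polynomial-size alphabets the new tradeoff is optimal for every $k$, and the overhead $O(1/\log n)$ reached at $k=\log^* n$ cannot be improved with any amount of time. As an application, we obtain a resizable dictionary with the same relative overhead at every density.
\end{abstract}

\section{Introduction}

A dynamic array holds $n$ symbols from an alphabet $\Sigma$. A query reads one entry and an update overwrites one. If the symbol $\sigma$ currently occurs $f_\sigma$ times, then the natural target for the space usage is the empirical entropy
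\[
H=\sum_{\sigma:f_\sigma>0} f_\sigma\log(n/f_\sigma),
\]
plus $\log\binom{|\Sigma|}{m}$ bits to say which $m$ symbols occur. Arithmetic coding \cite{Ris76} attains $H$ when the frequencies are known, but it offers no fast access to a single entry.

Blelloch, Hu, Kuszmaul, Li, and Zhou \cite{BHKLZ} recently showed that this target can be approached with constant-time operations. Their array uses
\begin{equation}\label{eq:old}
\log\binom{|\Sigma|}{m}+\left(1+O\left(\frac{\log\log n}{\log n}\right)\right)\cdot H+\frac{n}{\polylog n}
\end{equation}
bits, and they prove that constant time forces a multiplicative overhead of $\omega(1/\log n)$. This leaves two gaps. The upper and lower bounds on the overhead differ by almost a factor of $\log\log n$. And the last term of \eqref{eq:old} dominates on very compressible arrays: when $H=\sqrt n$, the bound is nearly quadratic in $H$.

\paragraph{This paper: the optimal tradeoff.}
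We close the first gap, and close the second for all $H\ge n^{\Omega(1)}$. Let $\log^{(0)}n=n$ and $\log^{(k)}n=\max\{1,\log\log^{(k-1)}n\}$.

\begin{theorem}\label{thm:main}
Fix a constant $\eps\in(0,1)$, and let $1\le k\le\log^* n$. On a word RAM with word size $w=\Omega(\log n+\log|\Sigma|)$, an array of $n$ symbols from $\Sigma$ can be maintained under the following operations:
\begin{itemize}
\item Query: return $A[i]$, in worst-case time $O(1)$.
\item Update: set $A[i]$ to a given symbol, in worst-case time $O(k)$.
\end{itemize}
In terms of the current values of $m$ and $H$, the space usage is
\[
\log\binom{|\Sigma|}{m}+\left(1+O\left(\frac{\log^{(k)}n}{\log n}\right)\right)\cdot H+O(n^\eps\log|\Sigma|)
\]
bits. Answers are always correct, and at each point in time the time and space bounds hold with high probability in $n$. The hidden constants do not depend on $k$.
\end{theorem}

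The choice $k=2$ gives the multiplicative overhead of \eqref{eq:old}, and every larger constant $k$ improves it while keeping all operations constant-time. For small $\eps$, our additive term is polynomially smaller than that of \eqref{eq:old} as long as a symbol has at most $n^{1-\Omega(1)}$ bits. When $|\Sigma|\le\poly(n)$, it can be written simply as $O(n^\eps)$.

The dependence on $k$ is the best possible, and the curve ends at $k=\log^*n$.

\begin{theorem}\label{thm:lb}
Let $n^{\Omega(1)}\le s\le n/3$, $|\Sigma|=\lceil n^3/s^2\rceil+1$, and $w=\Theta(\log n)$. Consider arrays in which all but at most $s$ entries equal a fixed symbol, so that $H=O(s\log n)$. Suppose that a data structure maintains such arrays in $\log\binom{|\Sigma|}{m}+H+R$ bits.
\begin{enumerate}
\item[(a)] If $R=O(s\log^{(k)}n)$ with $k\le\log^*n$, then its expected update time is $\Omega(k)$.
\item[(b)] Regardless of its running time, $R=\Omega(s)$.
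\end{enumerate}
\end{theorem}

On these arrays, Theorem~\ref{thm:main} achieves $R=O(s\log^{(k)}n)$. Both lower bounds come from known methods. Part (a) applies the reduction of \cite{BHKLZ} to the dictionary lower bound of Li, Liang, Yu, and Zhou \cite{LLYZa}, and part (b) is a Shtarkov-sum estimate as in universal coding \cite{OS04,SW12}. Our contribution is the upper bound. We make no optimality claim for small alphabets.

\paragraph{An application to dictionaries.}
A dictionary with keys in $[U]$ is an array of length $U$. Theorem~\ref{thm:main} therefore yields a resizable dictionary whose space is within a factor $1+O(\log^{(k)}U/\log U)$ of optimal, plus $O(U^\eps)$ bits, at every density. The resizable dictionary of \cite{BHKLZ} has the factor $1+O(\log\log\log U/\log\log U)$, so this is an improvement whenever there are $U^{\Omega(1)}$ keys.

\subsection{Paper Overview}

Let $N\approx H/\log n$ be the length of the compressed array in words, and let $\lambda=\log^{(k)}n$. We may waste $O(N\lambda)$ bits. The construction of \cite{BHKLZ} can lose $\Theta(N\log\log n)$ bits on each of five things: pointers, codeword lengths, block boundaries, changes in the distribution, and the symbol table. We remove these losses in turn.

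\paragraph{Section~\ref{sec:typed}: Dynamic Arrays of Typed Values.}
We first store values of varying lengths. Pointers cost $O(\lambda)$ bits per value, thanks to a deterministic $k$-level allocator that leaves no holes. This is the only component whose cost depends on $k$. The lengths are stored at their empirical entropy. That may be $\Theta(\log\log n)$ bits per value, but Kraft-type inequalities later show that these bits are already counted in $H$.

\paragraph{Section~\ref{sec:fixed}: Arrays with a Fixed Model.}
We permute the positions at random and cut them into $N$ equal blocks. A block with too much entropy is split further, at dyadic points of least possible depth. Such a point takes $O(1)$ bits to describe on average, however long the block is. Blocks therefore need no polylogarithmic limit on their length, which removes the term $n/\polylog n$.

\paragraph{Section~\ref{sec:poly}: Arrays over a Polynomial Alphabet.}
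As in \cite{BHKLZ}, we rebuild in the background every $\Theta(N)$ updates. A symbol that is rare, or whose frequency has doubled since it was measured, is written as an escape letter followed by a \emph{name}. Names play the role of the placeholders of \cite{BHKLZ}, but they are drawn from tables that grow with demand, and so they lose only $O(1)$ bits per use.

\paragraph{Sections~\ref{sec:large}--\ref{sec:app}: Arbitrary Alphabets, Lower Bounds, and Dictionaries.}
Fingerprinting completes the proof of Theorem~\ref{thm:main}. We then prove Theorem~\ref{thm:lb} and derive the dictionary.

\subsection{Prior Work}

P\u{a}tra\c{s}cu \cite{Pat08} gave static entropy-encoded arrays with constant-time queries and redundancy $n/\polylog n+O(|\Sigma|\log n)$. Jansson, Sadakane, and Sung \cite{JSS12} and Grossi, Raman, Rao, and Venturini \cite{GRRV13} gave dynamic arrays that are efficient for small alphabets. For constant-size alphabets, lower redundancy is known if operations may take super-constant time \cite{LLYZb,KLZ26}. For general alphabets, \eqref{eq:old} is the best earlier bound that we know of.

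The iterated-logarithm curve was discovered for dictionaries by Bender, Farach-Colton, Kuszmaul, Kuszmaul, and Liu \cite{BFKKL}, and proved optimal in \cite{LLYZa}. Our allocator takes its hierarchy of group sizes from these works. It takes the idea of concatenating memories without holes from the adapters of \cite{LLYZb,LLYZc}.

Values of varying length can be stored with constant-factor overhead \cite{BB08}, or with $O(\log\log n)$ extra bits each \cite{JSS12,BHKLZb}. Tiny pointers \cite{Tiny} give $O(\log^{(k)}n+\log\ell)$ extra bits for an $\ell$-bit value, which is again $\Theta(\log\log n)$ for word-size values. Our slot tables are a simple form of tiny pointers, and our symbol table uses quotienting and stable hash codes in the spirit of \cite{DMPP06}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are base two, $[U]=\{0,\dots,U-1\}$, and $n$ is sufficiently large. A \defn{subdistribution} is a nonnegative function with sum at most one. The operation sequence is fixed independently of our random choices, and the initial array may be preprocessed in polynomial time. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$, for any constant $c$ chosen in advance.

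We write $\lambda=\log^{(k)}n$ and $\gamma=\eps/2$, and we let $\delta>0$ be a constant that is sufficiently small in terms of $\gamma$. A \defn{scale} $N$ is a power of two with $n^\gamma/2\le N\le 2n$. Until Section~\ref{sec:large}, we assume $|\Sigma|\le\poly(n)$ and work with words of $w=\Theta(\log n)$ bits.

Space is the length of the memory prefix in use. A \defn{virtual memory} (VM) is a tape that supports reading or writing a word, and growing or shrinking by at most a word. The following variant of \cite[Remark 5.2]{LLYZb} has an overhead that depends on the current size. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:vm}
Let $P=\lceil n^{\gamma/4}\rceil$. Any $B\le\poly(n)$ VMs, currently holding $S\le\poly(n)$ words in total, can be simulated in one VM with constant slowdown, $O(BPw+(S/P)\log n)$ extra bits, and setup time $O(BP)$.
\end{lemma}

A structure of scale $N$ will consist of $\polylog n$ VMs with $O(N)$ words in total. Combining them costs $O(N)$ bits, and we do so without further comment.

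For bookkeeping we use two deterministic results of \cite{BHKLZ}, both with worst-case constant-time operations. Their Theorem 3.1 stores $Z\ge w^{10}$ codewords of a fixed prefix code, each of $O(w)$ bits, in $1+O(\log w/w)$ times their total length. It needs a shared table of $2^{\eps'w}$ bits, for any constant $\eps'>0$. Their Theorem 5.1 stores $Z$ symbols from an alphabet $\Sigma'$, with current entropy $H'$, in $H'+O(H'\log\log Z/\log Z+Z+|\Sigma'|w^2)$ bits.

\begin{lemma}\label{lem:basic}
For $M=O(N)$, the following arrays $a_1,\dots,a_M$ support constant-time reads and writes, and can be set up blank in time $O(M+N^{2/3})$.
\begin{enumerate}
\item[(a)] A \defn{string array} holds strings of $O(\log n)$ bits each, in $O(M+N^{2/3}+\sum_i|a_i|)$ bits.
\item[(b)] A \defn{label array} holds symbols from an alphabet of size $\polylog n$. For every subdistribution $D$, it uses at most $\sum_i\log(1/D(a_i))+O(M+N^{2/3})$ bits.
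\end{enumerate}
\end{lemma}

\begin{proof}
Cut the array into chunks of $Z=\lceil n^{\gamma/2}\rceil=O(\sqrt N)$ entries, padding the last one, and combine the chunks by Lemma~\ref{lem:vm}. For (a), apply the first result to the code $a\mapsto 1^{|a|}0a$. For (b), apply the second. A chunk has $H'=O(Z\log\log n)$, so it takes $H'+O(Z)$ bits, and Gibbs' inequality bounds $H'$ by the cost of the chunk under $D$. A chunk is set up by copying the image of a blank chunk, made once during preprocessing.
\end{proof}

All randomness before Section~\ref{sec:large} enters through the next lemma, also proved in Appendix~\ref{app}. Given a permutation $\pi$ of $[U]$, the \defn{point} of a key $x$ is $\pi(x)/U$, and its \defn{$B$-bin} is $\lfloor B\pi(x)/U\rfloor$.

\begin{lemma}\label{lem:hash}
Let $U$ be a perfect square with $n^\gamma\le U\le\poly(n)$. There is a random permutation $\pi$ of $[U]$, stored in $O(n^\gamma)$ bits, such that $\pi$ and $\pi^{-1}$ take constant time and the following holds. Fix a scale $N$, an integer $B\le\poly(n)$, and weights $z_x\in[0,1]$, of which $O(N^{1.1})$ are nonzero. If $\sum_xz_x\le\mu B$ with $\mu=O(\log n)$, then w.h.p.:
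\begin{enumerate}
\item[(a)] every $B$-bin has weight $O(\log^2n)$;
\item[(b)] at most $B\mu^{10}+N^{2/3}$ of the $B$-bins have weight at least $10$;
\item[(c)] if all $z_x\in\{0,1\}$ and $\mu\ge1$, at most $O(B\mu^{-5})+N^{2/3}$ of them have weight at least $4\mu$.
\end{enumerate}
\end{lemma}

\section{Dynamic Arrays of Typed Values}\label{sec:typed}

Suppose that there are $O(\log^2n)$ \defn{types}, and that each type $\tau$ has a fixed length $\ell(\tau)=O(\log n)$. A \defn{typed value} is a pair $(\tau,v)$ with $v\in\{0,1\}^{\ell(\tau)}$. Its \defn{$D$-cost}, for a subdistribution $D$ on types, is $\ell(\tau)+\log(1/D(\tau))$.

\begin{theorem}\label{thm:typed}
An array of $O(N)$ entries, each null or a typed value, can support reads in time $O(1)$ and a total of $O(N)$ writes in time $O(k)$ each. It is set up, all null, in time $O(N)$. W.h.p., for every $D$, its space is at most the total $D$-cost of its current values plus $O(N\lambda)$ bits.
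\end{theorem}

The data structure is not told $D$, so $D$ may be chosen afterwards in the analysis.

\subsection{Merging Stacks Without Holes}

A \defn{layout} of a set of $h$ objects gives them the addresses $1,\dots,h$. We change a layout only by \emph{pushing} a new object at address $h+1$, \emph{popping} the object at address $h$, or \emph{swapping} two addresses.

\begin{lemma}\label{lem:merge}
Consider $B\ge2$ stacks, initially empty, each of height at most $L$. A layout of all their cells can be maintained deterministically in a fixed area of $O(B\sqrt L\log(BL))$ bits, set up in time $O(B\sqrt L)$. The address of a cell is found in constant time. A push or pop on a stack takes constant time, and becomes exactly one push or pop on the layout together with $O(1)$ swaps.
\end{lemma}

\begin{proof}
Let $P=\lceil\sqrt L\rceil$. Cut each stack into \emph{pages} of $P$ cells, and cut the addresses into \emph{frames} of $P$ addresses. We count only nonempty pages and frames. Some pages are marked \emph{tight}. A tight page fills one frame in order, that frame is also called tight, and the two store each other's numbers. All other pages and frames are \emph{loose}. A loose page has a table with the address of each of its cells, and a loose frame has the inverse table. A tight pair can be loosened in constant time by lazy initialization of two tables, in which an unwritten entry means ``where it was while tight.''

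A push gives the new cell the address $h+1$. A pop first loosens the page of the popped cell and the last frame, along with their partners, if they are tight. It then swaps the popped cell to address $h$ and removes it.

A loose page is \emph{eligible} if at least $P$ cells lie above it in its stack. A loose frame is eligible if at least $P$ addresses in use lie above it. A \emph{job} picks an eligible page and an eligible frame, swaps the $P$ cells of the page into the frame in order, and marks the pair tight. We run jobs one after another, at four swaps per operation. At most $P$ operations occur during a job, so no pop reaches its page or its frame, and cells already placed stay in place. Each operation changes the status of $O(1)$ pages and frames, so the eligible ones can be kept in linked lists.

It remains to bound the number $x$ of loose frames. If $x\ge2B+3$, a job is available: at most two loose frames are ineligible, and more than $2BP$ cells are in loose pages, while ineligible loose pages hold fewer than $2P$ cells per stack. Next, two pops on one stack that both find its top page tight are at least $P$ operations on that stack apart. Indeed, either they occur at different multiples of $P$, or the same page became eligible in between. The same holds for pops that find the last frame tight.

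Consider $t$ consecutive operations throughout which $x\ge2B+3$. Loosening adds at most $2t/P+B+1$ to $x$, the change in $h$ adds at most $t/P+1$, and jobs subtract at least $4t/P-O(1)$. Hence $x\le3B+O(1)$ always. There are at most $x+B$ loose pages, so a pool of $O(B)$ tables suffices. The space is $O((BP+BL/P)\log(BL))$ bits.
\end{proof}

\subsection{A Deterministic Allocator}

\begin{lemma}\label{lem:alloc}
Let $M$ be a power of two with $n^{\Omega(1)}\le M\le\poly(n)$. An \defn{allocator} stores a $b$-bit value, $b=O(w)$, for each element of a set $S\subseteq[M]$. It supports lookups in time $O(1)$, and insertions and deletions in time $O(k)$, deterministically. The values occupy a VM of exactly $b|S|$ bits. The rest takes $O(M\lambda)$ bits, is set up in time $O(M)$, and uses a shared table of $n^{o(1)}$ bits.
\end{lemma}

\begin{proof}
We maintain a layout of $S$ and keep each value at the address of its element. Let $s_0=M$, let $s_1$ be the least power of two that is at least $\log^4n$, and for $j\ge1$ let $s_{j+1}$ be the least power of two that is at least $\log^4s_j$. Stop at level $J=\max\{k,2\}$, or earlier if $s_J\le2^{20}$. From $\log s_{j+1}\le4\log\log s_j+1$, induction gives $\log s_j\le32\log^{(j+1)}n$ for $j\ge1$. Thus $\log s_J=O(\lambda)$.

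A level-$j$ \emph{group} is an aligned interval of $s_j$ elements, and it keeps a layout of its members of $S$. At level $J$ we write the layout out explicitly, which costs $O(\lambda)$ bits per element of $[M]$. A group at level $j<J$ views the layouts of its subgroups as stacks and merges them by Lemma~\ref{lem:merge}. This costs $O(\log s_j/\sqrt{s_{j+1}})=O(1/\log s_j)$ bits per element. The numbers $\log s_j$ decrease at least geometrically, so these costs sum to $O(1)$.

An insertion or deletion causes one push or pop, and at most one swap, at level $J$. Going up a level, a swap remains a single swap, while the push or pop becomes one push or pop and $O(1)$ new swaps. So $O(k)$ values move in total.

The entire state of a level-2 group, including its descendants, has $O(s_2\log s_2)=o(\log n)$ bits. One table lookup therefore gives the level-2 address of an element. Likewise, one lookup gives the state after an update and a pointer to the resulting list of swaps. Levels $1$ and $0$ run Lemma~\ref{lem:merge} directly. Hence each lookup and each swap takes constant time.
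\end{proof}

\subsection{Slot Tables}

An allocator pays for its whole universe, so it needs dense keys. A \defn{slot table} supplies them. It has a capacity $M=O(N)$, which is a power of two, and uses a permutation from Lemma~\ref{lem:hash}. A key may \emph{acquire} a slot in $[32M]$ and later \emph{release} it. A key holds at most one slot at a time, and there are at most $M$ acquisitions in the life of the table. The \defn{home} of a key is its $16M$-bin.

Slots are claimed permanently by homes. To serve a key with home $h$, we reuse a released slot of $h$ if there is one. Otherwise $h$ claims the first unclaimed slot among $h,\dots,h+W-1$, where $W=\Theta(\log n)$ is a power of two. Such a slot is below $17M$. If all $W$ are claimed, $h$ claims the next \emph{overflow} slot in $[17M,18M)$. The \defn{displacement} $d(s)$ of a claimed slot $s$ is $s$ minus its home. Given the displacement, each of the slot and the home determines the other.

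\begin{lemma}\label{lem:slot}
A slot table has constant-time operations and setup time $O(M+N^{2/3})$. Suppose that the set of keys it ever serves is independent of its permutation. Then w.h.p.\ it uses $O(M+N^{3/4})$ bits, it claims $O(M/\log^4n+N^{3/4})$ overflow slots, and
\begin{equation}\label{eq:disp}
\sum_{\text{claimed }s}\log^2(2+d(s))=O(M+N^{3/4}).
\end{equation}
\end{lemma}

\begin{proof}
A bitmap of the claimed slots lets us search $W$ slots in constant time. The released slots of a home form a linked list, whose pointers are displacements kept in string arrays. So the space bound follows from \eqref{eq:disp}.

We use the dyadic-interval analysis of linear probing \cite{PPR09}. A home claims a new slot only when all its slots are held, so it claims at most as many slots as it has distinct keys. For $4\le j\le\log(2\min\{W,M\})$, call an aligned interval of $2^j$ homes \emph{crowded} if it has at least $2^j/4$ distinct keys. By Lemma~\ref{lem:hash}(c) with $\mu=2^j/16$, there are $O(M2^{-6j})+N^{2/3}$ crowded intervals of length $2^j$.

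Suppose that $h$ claims an overflow slot, or a slot with displacement at least $16$. Let $\rho$ be the length of the final maximal run of claimed non-overflow slots that contains $h$. If $\rho\le W$, let $2^j$ be the least power of two that is at least $\rho$; all $\rho$ slots were claimed by homes inside the run. If $\rho>W$, let $2^j=2W$ and take $W$ consecutive slots of the run that include $h$; they were claimed by homes in an interval of length $2W$. In both cases, some interval of at most $2^j$ homes contains $h$ and has at least $2^{j-1}$ keys. So $h$ lies in a crowded interval of length $2^j$ or in one of its two neighbors. Charge the claim to that crowded interval.

A non-overflow claim has displacement below $2^j$. So an interval is charged for $O(2^j)$ such claims, each contributing $O(j^2)$ to \eqref{eq:disp}. Summing over $j$ gives $O(M)+N^{2/3}\polylog n$. An overflow claim has $2^j\ge W$, and an interval is charged for $O(\log^2n)$ of them by Lemma~\ref{lem:hash}(a). So there are $O(M/\log^4n+N^{2/3}\log^2n)$ overflow claims, each contributing $O(\log^2n)$.
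\end{proof}

\subsection{Proof of Theorem~\ref{thm:typed}}

Each type has a sequence of \emph{regions} with capacities $M_0,2M_0,4M_0,\dots$, where $M_0=\Theta(N/\log^2n)$ is a power of two. A region consists of a slot table, whose keys are array indices, and an allocator indexed by its slots. The slot tables share a permutation that is used for no other purpose.

To write $(\tau,v)$ at index $i$, delete the old value and release its slot. Then acquire a slot for $i$ in the current region of $\tau$, and store $v$ there. Record the region in entry $i$ of a label array, and the displacement in entry $i$ of a string array. These two entries let a read find $v$ in constant time. When a region has used up its acquisitions, the next one becomes current. It is set up beforehand, with $O(1)$ work per acquisition in its predecessor.

There are $O(N)$ writes, so the regions have total capacity $O(N)$ and there are $O(\log^2n)$ of them. By Lemmas~\ref{lem:alloc} and~\ref{lem:slot}, everything except the labels takes $\sum_i\ell(\tau_i)+O(N\lambda)$ bits.

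For the labels, give null the probability $1/2$, and give the region of type $\tau$ that is $r$ steps older than the current one the probability $2^{-r-2}D(\tau)$. If the current region has capacity $M_\tau$, that older region holds at most $2^{-r}M_\tau$ values. By Lemma~\ref{lem:basic}(b), the labels take at most
\[
\sum_i\log\frac1{D(\tau_i)}+\sum_\tau\sum_{r\ge0}(r+2)2^{-r}M_\tau+O(N)=\sum_i\log\frac1{D(\tau_i)}+O(N)
\]
bits, where $i$ ranges over the non-null entries. \qed

\section{Dynamic Entropy-Encoded Arrays with a Fixed Model}\label{sec:fixed}

A \defn{model} of scale $N$ consists of a set $\Lambda$ of at most $n^\delta$ symbols and a subdistribution $p$ on the \defn{letters} $\Lambda\cup\{\bot\}$. The values of $p$ are positive multiples of $1/Q$, where $Q=n+2N$, and the escape letter has $p(\bot)=N/Q$. Each letter has a \defn{load} in $[0,1]$, and the load of $\bot$ is $1$. With $\theta=\lceil2\delta\log n\rceil$, we allow two kinds of model.
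\begin{itemize}
\item A \defn{dense} model has $N\ge n^{1-\delta}$ and $p(a)\ge2^{-\theta}$ for all letters. The load of $a\in\Lambda$ is $\log(1/p(a))/\theta$.
\item A \defn{sparse} model has $N<n^{1-\delta}$ and $|\Lambda|=1$. The symbol in $\Lambda$ has load $0$.
\end{itemize}

Let $U=\lceil\sqrt n\rceil^2$, and draw one permutation $\pi$ of $[U]$ from Lemma~\ref{lem:hash}. Position $x$ lives in \emph{cell} $\pi(x)$. A \defn{letter array} holds a letter in each \emph{active} cell, where the active cells form a prefix $[0,q)$ or a suffix $[q,U)$. Each $\bot$ may carry a typed value, its \emph{attachment}. Internally, the cells are divided into intervals called \emph{pieces}.

A \emph{modification} overwrites one active cell, activates or deactivates the cell at the cursor $q$, or is a \defn{transfer}. A transfer involves a sender with range $[q,U)$ and a receiver with range $[0,q)$, whose scales are within a constant factor. It moves to the receiver the longest run of cells starting at $q$ that
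\begin{enumerate}
\item[(T1)] lies within one piece of each array,
\item[(T2)] contains only letters that are in both sets $\Lambda$, and
\item[(T3)] has total load at most $1$ in the receiver's model.
\end{enumerate}
This run may be empty.

\begin{theorem}\label{thm:fixed}
Suppose that there are \defn{caps} $z_x\in[0,1]$, independent of $\pi$ and with sum $O(N)$, such that the load of the letter at position $x$ never exceeds $z_x$. Then a letter array always has $O(N)$ pieces, and piece boundaries are never removed. W.h.p., it supports reads in time $O(1)$ and a total of $O(N)$ modifications in time $O(k)$ each, and for every $D$ it uses at most
\[
\sum_{\text{active cells}}\log\frac1{p(\text{letter})}+(\text{total $D$-cost of the attachments})+O(N\lambda)
\]
bits. Setup takes $O(N)$ steps that depend only on $N$, followed by at most $n^{\gamma/2}$ steps that depend only on the model and on the sender's model.
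\end{theorem}

\subsection{Partitions with Cheap Boundaries}

We describe the pieces in general terms, since Section~\ref{sec:poly} uses the same idea for symbols. Keys have points in $[0,1)$, given by a permutation from Lemma~\ref{lem:hash}. Each key has a changing load, bounded by a cap in $[0,1]$. The caps are independent of the permutation, they sum to $O(N)$, and $O(N^{1.1})$ of them are nonzero.

Cut $[0,1)$ into $N$ equal \defn{blocks}, which are the initial pieces. The \defn{depth} of a dyadic point is the least $d\ge0$ such that it is a multiple of $2^{-d}/N$. The depth of a piece is the larger depth of its two endpoints. A step may raise the load of one piece by at most $1$. If that load now exceeds $30$, we split the piece at a point of least depth among those leaving load at least $10$ on each side. Both parts then have load at most $21$. The valid cut points form an interval, and given this interval, the point of least depth is found by a most-significant-bit computation. Pieces are never merged.

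\begin{lemma}\label{lem:part}
There are always $O(N)$ pieces. W.h.p., their depths sum to $O(N)$, and a directory of $O(N)$ bits supports splits and the following query in constant time: given a point, return the endpoints of its piece and an identifier for the piece in $[O(N)]$. A split changes no other piece's identifier. Setup takes time $O(N)$.
\end{lemma}

\begin{proof}
Use the caps as weights. A piece created by a split has weight at least $10$. So there are $O(N)$ pieces, and by Lemma~\ref{lem:hash}(a) each block has $O(\log^2n)$ of them.

For a block $b$, let $d_b$ be the least $d$ such that each of its $2^d$ equal parts has weight below $10$. Always $d_b=O(\log n)$. By induction, every piece in $b$ has depth at most $d_b$. Indeed, an overloaded piece is a union of these parts, and its shortest prefix of parts with load at least $10$ has load below $20$, so it ends at a valid cut point.

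By Lemma~\ref{lem:hash}(b) with $B=2^dN$, at most $O(N2^{-9d})+N^{2/3}$ blocks have $d_b>d$. Let $d_0=\lfloor\frac12\log\log n\rfloor$. The pieces in blocks with $d_b\le d_0$ have total depth at most
\[
\sum_{1\le d\le d_0}d\,2^d\cdot O(N2^{-9d}+N^{2/3})=O(N).
\]
The other $O(N/\log^{4.5}n)$ blocks contain $O(N/\log^{2.5}n)$ pieces, each of depth $O(\log n)$. This proves the bound on depths.

The identifier of a piece is the slot acquired by its left endpoint in a slot table of capacity $\Theta(N)$, which uses an independent permutation. Call a piece \emph{ordinary} if its left endpoint has depth at most $d_0$ and its slot is not an overflow slot. A string array lists, for each block, the left endpoints and displacements of its ordinary pieces, in a self-delimiting code with endpoints relative to the block. The lists have total length $O(N)$, by the depth bound and \eqref{eq:disp}. Each has $O(\sqrt{\log n}\log\log n)$ bits, so it can be searched and edited by table lookup.

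Only $O(N/\log^{2.5}n)$ pieces are not ordinary. A block that has any also stores a pointer to a dynamic fusion tree holding their left endpoints and identifiers. These trees are deterministic, use linear space, and support insertion, predecessor, and successor in constant time on $w^{O(1)}$ keys \cite{PT14}. They fit in a pool of $O(N)$ bits reserved at setup. (If the pool is ever exhausted, further pieces go into an unsorted list.) A query combines the answers from the block's list and its tree.
\end{proof}

\subsection{Encoding the Pieces}

We now prove Theorem~\ref{thm:fixed}. Apply Lemma~\ref{lem:part} to the positions, with load zero on inactive cells. The number of nonzero caps is as required: a dense model has $U=O(N^{1.1})$, and in a sparse model the caps can be rounded down to $0$ or $1$.

The \emph{content} of a piece is the string of its active letters. It has length at most $U/N+1$ and load at most $31$; call all such strings \emph{admissible}. The length of the content follows from the endpoints and the cursor, so it need not be stored. We encode each nonempty content as a bit string, its \emph{code}. The codes are stored by Theorem~\ref{thm:typed}, indexed by piece identifiers, with the length of a code as its type. A second typed array has $31$ entries per piece, for the attachments of its escape letters in order. A modification causes $O(1)$ writes to these arrays.

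It suffices to implement the operations on codes, and to find a subdistribution $D'$ under which the codes have total cost at most $\sum\log(1/p(\text{letter}))+O(N)$.

\paragraph{Sparse models.}
The code lists the offsets of the $r\le31$ escape letters, using $\lceil\log(U/N+1)\rceil\le\log(1/p(\bot))+O(1)$ bits for each. Take $D'$ uniform on the $32$ possible lengths. All operations, including a transfer between two sparse arrays, are arithmetic on $O(1)$ offsets.

\paragraph{Dense models.}
For a string $y$, let $p(y)$ be the product of the probabilities of its letters. For each length $\ell$, list the admissible strings as $y_1,y_2,\dots$ in order of nonincreasing probability. The code of $y_i$ is $i$ in binary without its leading one, and has $b=\lfloor\log i\rfloor$ bits. Define $D_\ell(b)=2^{b-1}p(y_{2^b})$. This is a subdistribution, because $D_\ell(0)\le p(y_1)$ and $D_\ell(b)\le\sum_{2^{b-1}<i\le2^b}p(y_i)$ for $b\ge1$. The $D_\ell$-cost of the code of $y_i$ is
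\[
b+\log\frac1{D_\ell(b)}=1+\log\frac1{p(y_{2^b})}\le1+\log\frac1{p(y_i)}.
\]

Pieces have different lengths, so we mix the $D_\ell$. A piece of depth $d$ has one of $2^d$ widths, so its number of cells lies in a set $L_d$ of size at most $2^{d+1}$. Hence $\sum_{d\ge0}\sum_{\ell\in L_d}2^{-2d-2}D_\ell$ is a subdistribution. Let $D'$ be its average with the uniform distribution on types. Under $D'$, a fully active piece of depth $d$ and content $y$ costs at most $\log(1/p(y))+2d+4$. At most one piece is partly active, and it costs $O(\log n)$. The depths sum to $O(N)$, which gives the required bound.

An admissible string has $p(y)\ge2^{-31\theta}$ and length $O(n^\delta)$, so there are only $n^{O(\delta)}$ of them. In time $n^{O(\delta)}$ we enumerate them and tabulate the operations on (length, code) pairs. These are reading or changing a letter, counting the escapes before an offset, finding the valid cut points, cutting, and concatenating. If one array in a transfer is dense, then both have scale $\Omega(n^{1-\delta})$, so both have codes of $O(\delta\log n)$ bits. We then also tabulate the longest prefix satisfying (T2) and (T3), with its code in the receiver's model. For small enough $\delta$, all the tables take at most $n^{\gamma/2}$ steps and bits. \qed

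\section{Dynamic Entropy-Encoded Arrays over a Polynomial Alphabet}\label{sec:poly}

Let $\Phi=H/\log n+n^\gamma$.

\begin{theorem}\label{thm:poly}
For $|\Sigma|\le\poly(n)$, the time bounds of Theorem~\ref{thm:main} can be achieved w.h.p.\ with $\log\binom{|\Sigma|}{m}+H+O(\Phi\lambda)$ bits.
\end{theorem}

We use two elementary facts. First, an update changes $H=n\log n-\sum_\sigma f_\sigma\log f_\sigma$ by at most $\log(en)$, so it changes $\Phi$ by at most $2$. Second, $f\log(n/f)=\Omega(\log(1+f)\cdot\log n)$ for $1\le f\le n/2$, as one sees by treating $f\le\sqrt n$ and $f>\sqrt n$ separately. At most one symbol has $f_\sigma>n/2$, and so
\begin{equation}\label{eq:m}
m\le\sum_\sigma\log(1+f_\sigma)=O(H/\log n+\log n)=O(\Phi).
\end{equation}

\subsection{Phases and Generations}

The symbol table of Section~\ref{sec:symbols} keeps the exact frequencies. Using them, we maintain $\widehat H=\sum_\sigma f_\sigma\lfloor\log(n/f_\sigma)\rfloor$. It satisfies $\widehat H\le H\le4\widehat H$: rounding at most halves a term with $f_\sigma\le n/2$, and a majority symbol contributes at most $(n-f_\sigma)\log e\le\widehat H\log e$ to $H$. We also maintain the \defn{frequent list}. This is an array of $\lfloor n^\delta\rfloor$ places, in which a symbol keeps a fixed place for as long as $f_\sigma\ge n^{1-\delta}$.

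Time is divided into \defn{phases}. At the start of phase $t$, let $N_t$ be the largest power of two that is at most $\widehat H/\log n+n^\gamma$. The phase lasts $N_t/4$ updates, so $\Phi$ changes by at most a factor of two during it. The \defn{window} of $t$ consists of phases $t-1$, $t$, and $t+1$. It has $O(N_t)$ updates, and $\Phi=\Theta(N_t)$ throughout. We write $N$ for $N_t$ when $t$ is clear.

Phase $t$ builds a \defn{generation} $G_t$, which consists of a letter array of scale $N_t$ and a symbol table. It performs the following stages in the background, at a constant number of steps per update.
\begin{enumerate}
\item Set up the empty structures. The number of steps depends only on $N_t$.
\item Scan the frequent list, and record for each symbol met its frequency $\hat f_\sigma$ at that moment. If $N_t\ge n^{1-\delta}$, let $\Lambda_t$ contain all these symbols; otherwise keep only the one with the largest $\hat f_\sigma$. Put $p(\sigma)=\hat f_\sigma/Q$. Build the tables for this model, and a trie of degree $n^\delta$ for constant-time search in $\Lambda_t$. Now $G_t$ becomes \defn{live}, with cursor $q=0$.
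\item Give every symbol of $\Lambda_t$ that is present a record in the symbol table of $G_t$.
\item \emph{Sweep} the cursor from $0$ to $U$, with $G_t$ holding the cells $[0,q)$ and $G_{t-1}$ the cells $[q,U)$. Each step attempts a transfer. If the run is empty, the step makes a \emph{single move}: it removes the symbol in cell $q$ from $G_{t-1}$ and places it in $G_t$ by the rule below.
\item Now $G_{t-1}$ is no longer live. Release its memory.
\end{enumerate}
The generation $G_0$ is built from the initial array during preprocessing, which we regard as a phase with no updates.

Stage 2 does define a model. The scan spans $O(n^\delta)$ updates, so $\sum\hat f_\sigma\le n+N$, and each $\hat f_\sigma$ is at least $n^{1-\delta}$. If $N_t<n^{1-\delta}$, then $H=O(n^{1-\delta}\log n)$ throughout the window. Each occurrence of a non-majority symbol contributes at least $1$ to $H$. So one symbol fills all but $O(n^{1-\delta}\log n)$ positions throughout the window, and it is the one selected. In particular, two consecutive sparse models have the same $\Lambda$.

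\paragraph{Placing a symbol.}
To \defn{place} $\sigma$ in a cell of $G_t$, first make sure that $\sigma$ has a record in every live generation. Let $f_\sigma$ include the occurrence being placed. If $\sigma\in\Lambda_t$, and $f_\sigma\le2\hat f_\sigma$ holds for every live generation whose set $\Lambda$ contains $\sigma$, write the letter $\sigma$. Otherwise write $\bot$ and attach a \emph{name} of $\sigma$, issued by the symbol table of $G_t$. An occurrence stored as its own letter is \defn{light}, and one stored with a name is \defn{heavy}.

An update to $A[x]$ finds the generation that holds cell $\pi(x)$, removes the old occurrence, and places the new one. A query reads the letter, and decodes the name if there is one.

The $O(\sqrt n)$ positions in $[n,U)$ are \emph{dummies}, and do not count as occurrences. A single move of a dummy writes a nameless $\bot$ in a dense generation and the symbol of $\Lambda$ in a sparse one, and so does preprocessing. Transfers treat dummies like any other position. Thus a dummy in a sparse generation always has load zero.

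\subsection{Bounding the Drift}

Fix $t$. Let $F_\sigma$ be the largest frequency of $\sigma$ in the window of $t$, and let $g_\sigma$ be the number of updates in the window that write or overwrite $\sigma$. Then $\sum_\sigma g_\sigma=O(N)$. Define
\[
X_t=\{\sigma:\ \sigma\notin\Lambda_t\ \text{ or }\ F_\sigma\le2g_\sigma\}.
\]
The phases, the models, and the sets $X_t$ are determined by the initial array and the update sequence. They do not depend on any random choice.

\begin{claim}\label{clm:heavy}
Every heavy occurrence in $G_t$ has its symbol in $X_t$, and $\sum_{\sigma\in X_t}F_\sigma=O(N)$.
\end{claim}

\begin{proof}
Suppose that $\sigma\in\Lambda_t$ is placed as heavy. Then $f_\sigma>2\hat f_\sigma$ for the estimate of one of $G_{t-1},G_t,G_{t+1}$. That estimate was the true frequency at some moment of the window. Hence $g_\sigma>\hat f_\sigma$, and $F_\sigma\le\hat f_\sigma+g_\sigma\le2g_\sigma$.

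The symbols with $F_\sigma\le2g_\sigma$ contribute $O(N)$ to the sum. A symbol outside $\Lambda_t$ had frequency $O(n^{1-\delta}\log n)$ at the start of the scan. We saw this above for a sparse model, and for a dense model the symbol must have been off the frequent list at some moment of the scan. So at the start of the scan, each occurrence of such a symbol contributed $\Omega(\log n)$ to $H$, and there were $O(N)$ of these occurrences. The updates in the window add $O(N)$ more.
\end{proof}

\begin{claim}\label{clm:light}
While $G_t$ is live, each $\sigma\in\Lambda_t$ has at most $2\hat f_\sigma$ light occurrences, where $\hat f_\sigma$ is the estimate of $G_t$. Moreover, at any moment of the window, any integers $0\le a_\sigma\le\min\{f_\sigma,2\hat f_\sigma\}$ satisfy
\[
\sum_{\sigma\in\Lambda_t}a_\sigma\log\frac1{p(\sigma)}\le\sum_{\sigma\in\Lambda_t}a_\sigma\log\frac n{f_\sigma}+O(N).
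\]
\end{claim}

\begin{proof}
Count the light occurrences in all live generations together. Stage 2 spans $O(n^{\gamma/2})$ updates, which is fewer than $\hat f_\sigma$, so $f_\sigma\le2\hat f_\sigma$ when $G_t$ becomes live. After that, transfers preserve the count, and a light occurrence is placed only when $f_\sigma\le2\hat f_\sigma$.

For the inequality, write $\log(1/p(\sigma))=\log(n/f_\sigma)+\log(Q/n)+\log(f_\sigma/\hat f_\sigma)$. The middle terms contribute at most $n\log(1+2N/n)=O(N)$. The last terms contribute at most $\sum_\sigma2\hat f_\sigma\log(1+g_\sigma/\hat f_\sigma)=O(\sum_\sigma g_\sigma)=O(N)$.
\end{proof}

\begin{claim}\label{clm:sweep}
The letter array of $G_t$ has caps as required by Theorem~\ref{thm:fixed}. Each sweep takes $O(N)$ steps, for every outcome of the random choices.
\end{claim}

\begin{proof}
Give a real position the cap $1$ if it is updated in the window or if its symbol is in $X_t$. Any other real position is light whenever it is in $G_t$, and its cap is the load of its symbol. Give the dummies cap $1$ if the model is dense and $0$ if it is sparse. These caps involve no randomness. By Claim~\ref{clm:heavy}, and since $\sqrt n=O(N)$ in a dense model, we assigned the cap $1$ to $O(N)$ positions.

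The remaining caps are zero in a sparse model. In a dense model, let $a_\sigma$ count the remaining positions that hold $\sigma$. They are not updated in the window, so $a_\sigma\le\min\{f_\sigma,\hat f_\sigma\}$. By Claim~\ref{clm:light}, their caps sum to at most $(H+O(N))/\theta=O(N)$.

Now consider the sweep. A cell that violates (T2) has cap $1$ in $G_{t-1}$ or in $G_t$. Indeed, it holds $\bot$, or it holds a real occurrence of a symbol outside $\Lambda_t$, or it is a dummy and one of the two models is dense. Only (T2) can make a run empty, so there are $O(N)$ single moves. A nonempty transfer stops at a piece boundary, or before a cell that violates (T2), or because of (T3). The first two happen $O(N)$ times. In the third case, the run and the next cell have caps in $G_t$ summing to more than $1$. Each cell is counted in at most two such sums, so this also happens $O(N)$ times.
\end{proof}

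Consequently a generation undergoes $O(N)$ modifications and creates $O(N)$ records in its life. The constants here do not depend on the capacities of our structures or on the speed of the background work. We can therefore fix the capacities first. All five stages then take $O(N)$ steps, and a large enough constant number of steps per update completes them within the phase.

\subsection{The Symbol Table}\label{sec:symbols}

Let $U_\Sigma$ be the least perfect square that is at least $\max\{|\Sigma|,n^\gamma\}$. All structures keyed by symbols, in all generations, use one permutation $\varphi$ of $[U_\Sigma]$, independent of the others. Let $M^*=\Theta(N)$ be a power of two, at least $N$, that bounds the number of records and of heavy occurrences ever created in the generation.

Suppose that one symbol holds a slot $s$ in a table of capacity $M$ and a slot $s'$ in a table of capacity $M'$. The \defn{link} from $s$ to $s'$ is the integer $s'-\lfloor sM'/M\rfloor$. The two homes are roundings of the same point, so the link has
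\begin{equation}\label{eq:link}
O\bigl(\log(2+M'/M)+\log(2+d(s))+\log(2+d(s'))\bigr)
\end{equation}
bits. Except for remainders, all fields below are kept in string arrays.

\paragraph{Records.}
A \defn{record} of $\sigma$ is indexed by a \defn{handle}, which is a slot held by $\sigma$ in a table of capacity $M^*$. The record stores the displacement of the handle, and so determines the home of $\sigma$. The \defn{remainder} of $\sigma$ is the offset of $\varphi(\sigma)$ within its home bin. It has $\max\{0,\log(U_\Sigma/N)\}+O(1)$ bits, and is kept in an allocator indexed by handles.

The \defn{body} of $\sigma$ consists of its remainder, its frequency, and its place in the frequent list, if any. The body is stored only once. If $\sigma$ has records in two generations, the newer record has the body and the older has a link to the newer. When the newer record is created, the body moves there and the remainder is recomputed. In either generation, a handle yields $\sigma$ in constant time. When $f_\sigma$ drops to zero, all records of $\sigma$ are deleted.

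To find the handle of a given symbol, we use Lemma~\ref{lem:part} with the permutation $\varphi$. A symbol has load $1$ while it has a record, and cap $1$ if it is present at some moment of the window; otherwise these are zero. The caps sum to $O(N)$ by \eqref{eq:m}. Each piece lists the handles of its at most $31$ symbols, as offsets from the first home of its block. A search or a split decodes all of them.

At the end of the sweep, every present symbol has a record in $G_t$. A symbol placed since $G_t$ became live received one then. Any other present symbol has been present all along and was moved only by transfers, so it is in $\Lambda_t$ and received one in Stage 3. Hence Stage 5 loses no body.

\paragraph{Names.}
Each record counts the heavy placements of its symbol in this generation since the record was created. Call this counter $u_\sigma$. When a placement raises $u_\sigma$ to $2^j$, the symbol receives a new \defn{name of level $j$}, which becomes its current name. Every heavy placement attaches the current name.

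Level $j$ has slot tables of capacities $1,2,4,\dots,M^*/2^j$, used in this order, each until its acquisitions run out. They suffice because a level-$j$ name follows $2^j$ placements of its symbol. A name is a slot in one of these tables. As a typed value, it has type $(j,M)$, where $M$ is the capacity of its table, and length $\log M+5$. The tables have total capacity $O(N)$ and are all set up in Stage 1.

At the slot of a name we store a link to the handle and the number of occurrences that use the name. The record locates its current name by storing $\log(M^*/M)$ in unary and the displacement. A name is released once it is neither current nor in use, or when its record is deleted. So a symbol holds at most one name per level, and a name is decoded in constant time.

\begin{claim}\label{clm:names}
W.h.p., the symbol table uses $O(N\lambda)$ bits apart from the remainders. There is a subdistribution $D$ under which each name of level $j$ has $D$-cost at most $\log(N/2^j)+O(1)$.
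\end{claim}

\begin{proof}
Background work is scheduled by counting steps. So the sequence of placements, and with it the key set of each slot table, depends only on the input and on $\pi$. Thus Lemma~\ref{lem:slot} applies to all $O(\log^2n)$ tables, and their additive terms sum to $O(N)$.

The counters and usage counts have total length $O(N)$, and so do the frequencies, by \eqref{eq:m}. The displacements, the piece lists, and the links between generations take $O(N)$ bits by \eqref{eq:disp} and \eqref{eq:link}. For the names, the unary fields and the first term of \eqref{eq:link} sum to at most a constant times
\[
\sum_j\ \sum_{M\le M^*/2^j}M\log(2+M^*/M)=\sum_jO\bigl((j+1)M^*/2^j\bigr)=O(N),
\]
where $M$ ranges over powers of two. The displacement of a handle $s$ appears in at most $1+\log u_\sigma$ links from names. Since $(1+\log u_\sigma)\log(2+d(s))=O(u_\sigma+\log^2(2+d(s)))$, these terms also sum to $O(N)$. The allocator adds $O(N\lambda)$ bits.

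Let $\nu_j$ be the number of level-$j$ names issued so far. Then $\sum_j2^j\nu_j\le2M^*$, and the level-$j$ tables used so far have total capacity at most $2\nu_j$. So $D(j,M)=2^jM/(4M^*)$, restricted to the tables used so far, is a subdistribution. Under it a name costs $\log(M^*/2^j)+7$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}

\paragraph{Analysis of time.}
A query makes $O(1)$ reads. An update, together with its background steps, makes $O(1)$ changes to the structures above, each in time $O(k)$.

\paragraph{Analysis of space.}
Fix a moment and a live generation $G_t$. Suppose that it holds $a_\sigma$ light and $h_\sigma$ heavy occurrences of $\sigma$. We evaluate the bound of Theorem~\ref{thm:fixed}. The dummies cost $O(\sqrt n\log n)=O(N)$ in a dense model. In a sparse model they cost $O(\sqrt n\cdot N/n)=O(N)$, because the symbol of $\Lambda_t$ has $\hat f_\sigma\ge n-O(N)$ by Claim~\ref{clm:heavy}. By Claim~\ref{clm:light}, the light occurrences cost at most $\sum_\sigma a_\sigma\log(n/f_\sigma)+O(N)$.

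A heavy occurrence placed with counter value $u$ has a name of level $\lfloor\log u\rfloor$. By Claim~\ref{clm:names}, its escape letter and its name together cost at most
\[
\log(Q/N)+\log(N/u)+O(1)=\log(n/u)+O(1).
\]
The $h_\sigma$ heavy occurrences of $\sigma$ were placed with distinct counter values. So they cost at most
\[
h_\sigma\log n-\log(h_\sigma!)+O(h_\sigma)\le h_\sigma\log\frac n{f_\sigma}+h_\sigma\log\frac{f_\sigma}{h_\sigma}+O(h_\sigma)\le h_\sigma\log\frac n{f_\sigma}+O(f_\sigma).
\]
By Claim~\ref{clm:heavy}, the terms $O(f_\sigma)$ sum to $O(N)$ over the symbols with $h_\sigma>0$.

Every occurrence is in exactly one live generation, so the letter arrays use $H+O(\Phi\lambda)$ bits in total. Every present symbol has one remainder. Since $m$ and $n^\gamma$ are both $O(N)$, the remainders take at most
\[
m\log(|\Sigma|/m)+O(m)\le\log\binom{|\Sigma|}m+O(\Phi)
\]
bits. The rest of the symbol tables, a generation being set up or released, and the shared tables and permutations take $O(\Phi\lambda)$ bits.

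The bounds at a given moment rely on $\polylog n$ applications of Lemma~\ref{lem:hash}, all concerning the two most recent generations. So they hold w.h.p., however long the operation sequence is. If one of these events fails, operations may be slower and more space may be used, but no capacity is exceeded and the answers remain correct. \qed

\section{Dynamic Entropy-Encoded Arrays over an Arbitrary Alphabet}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Phi\lambda\le H\lambda/\log n+O(n^\eps)$, so Theorem~\ref{thm:poly} handles polynomial alphabets. Let $b=\lceil(c+3)\log n\rceil$, and suppose that $u=\lceil\log|\Sigma|\rceil$ exceeds $b$. Split a symbol into its first $b$ bits $\sigma_1$ and its \emph{tail} $\sigma_2$. Its \emph{fingerprint} is $\sigma_1\oplus g(\sigma_2)$, where $g$ is a pairwise independent hash function. The fingerprint and the tail determine the symbol, and two distinct symbols share a fingerprint with probability at most $2^{-b}$.

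Store the array of fingerprints by Theorem~\ref{thm:poly}. When a fingerprint appears, add the tail of the symbol that introduced it to its body. Tails are kept in one more allocator per generation, indexed by handles. A position whose tail differs from the stored one is kept, with its symbol, in an unsorted list that every operation checks.

Fix a moment. For each present symbol, consider the last time its frequency became positive. With probability at least $1-n^22^{-b}$, none of these symbols shared its fingerprint with another symbol present at that time. In that case the list is empty, and the fingerprint array has the same $m$ and $H$ as $A$. The support term and the tails then take
\[
\log\binom{2^b}m+m(u-b)\le m\log\frac{e2^u}m\le\log\binom{|\Sigma|}m+O(m)
\]
bits, and $m=O(\Phi)$. Finally, combine the two VMs of tails and the list with the rest of the structure, using Lemma~\ref{lem:vm} with words of $\Theta(u)$ bits. There are $O(\Phi)$ such words, so this adds $O(\Phi+n^{\gamma/4}u)$ bits.
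\end{proof}

\section{Lower Bounds}\label{sec:lower}

Following \cite{BHKLZ}, we view a dictionary with keys in $[n]$ and values in $[V]$ as an array over $V+1$ symbols, in which a \emph{default} symbol marks the absent keys.

\begin{lemma}\label{lem:dict}
If the dictionary has $s$ keys, then
\[
\log\binom{V+1}m+H\le\log\binom ns+s\log V+O(m+\log(nV)).
\]
\end{lemma}

\begin{proof}
Assume $s\ge1$, and let $m'\in\{m-1,m\}$ be the number of distinct values. The entropy of the pattern of present and absent keys is at most $\log\binom ns+\log(n+1)$, so $H\le\log\binom ns+\log(n+1)+s\log m'$. Also $\binom{V+1}m\le(V+1)(eV/m')^{m'}$. Since $m'\le\min\{s,V\}$, we have $m'\log(V/m')+s\log m'\le s\log V$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.3]{LLYZa}}]\label{thm:llyz}
Let $U\ge3s$ and $V=U^{2+\Theta(1)}/s^2$. In the cell-probe model with $w=\Theta(\log U)$, a dictionary for at most $s$ keys from $[U]$ with values in $[V]$, whose redundancy is $O(s\log^{(k)}s)$ for some $k\le\log^*s$, has expected update time $\Omega(k)$.
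\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
(a) Take $U=n$ and $V=|\Sigma|-1$. By Lemma~\ref{lem:dict}, the array is a dictionary for at most $s$ keys with redundancy $R+O(s)$. Since $s\ge n^{\Omega(1)}$, we have $\log^{(k)}n=O(\log^{(k)}s)$ and $\log^*n\le\log^*s+O(1)$, so Theorem~\ref{thm:llyz} applies. This also covers space bounds that hold w.h.p. In the cell-probe model, such a structure can be rebuilt with fresh randomness in $\poly(n)$ probes whenever it would exceed its bound, which adds $o(1)$ to the expected time.

(b) Assume $R\le s$. Let $F=2^{11}$ and $t=\lfloor s/(3F)\rfloor$. Consider all arrays obtained as follows. Choose $3t$ non-default symbols, and group them into triples in sorted order. In each triple, give the first two symbols any frequencies in $\{1,\dots,F\}$, and give the third the frequency that makes the total $3F$. Arrange these occurrences arbitrarily, and fill the other positions with the default symbol. All these arrays have $m=3t+1$.

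Let $\alpha(f)=f^fe^{-f}/f!$, which is at least $1/(e\sqrt f)$. For fixed frequencies, the sum of $2^{-H}$ over all arrangements is
\[
\frac{n!}{\prod_\sigma f_\sigma!}\prod_\sigma\left(\frac{f_\sigma}n\right)^{f_\sigma}=\frac{n!\,e^n}{n^n}\prod_\sigma\alpha(f_\sigma)\ge\prod_\sigma\alpha(f_\sigma).
\]
The three frequencies of a triple have product at most $F^3$. Summing over its $F^2$ choices, each triple therefore contributes a factor of at least $\sqrt F/e^3>2$. The default symbol contributes at least $1/(e\sqrt n)$, and there are $\binom{|\Sigma|-1}{m-1}\ge\binom{|\Sigma|}m/|\Sigma|$ supports. So the weights $2^{-H}/\binom{|\Sigma|}m$ of our arrays sum to at least $2^t/\poly(n)$.

Fix the random bits so that arrays carrying half of this weight are stored correctly and within the space bound. Their memory images are distinct strings of length at most $\poly(n)$, so the sum of $2^{-\text{length}}$ over them is at most $\poly(n)$. Hence $2^{t-R}\le\poly(n)$, and $R\ge t-O(\log n)=\Omega(s)$.
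\end{proof}

\section{An Application to Resizable Dictionaries}\label{sec:app}

\begin{theorem}
Let $V\le\poly(U)$ and $k\le\log^*U$, and fix a constant $\eps>0$. A dictionary with keys in $[U]$ and values in $[V]$ can support lookups in time $O(1)$, and insertions and deletions in time $O(k)$, using
\[
\left(1+O\left(\frac{\log^{(k)}U}{\log U}\right)\right)\left(\log\binom Us+s\log V\right)+O(U^\eps)
\]
bits, where $0\le s\le U$ is the current number of keys. The bounds hold with high probability in $U$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} with $n=U$, and with $\eps/2$ in place of $\eps$. Let $E=\log\binom{V+1}m+H$. By Lemma~\ref{lem:dict} and \eqref{eq:m}, we have $E\le\log\binom Us+s\log V+O(E/\log U+\log U)$. Solving for $E$ and substituting gives the bound.
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:vm} and~\ref{lem:hash}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:vm}]
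Divide the physical VM into frames, each with $P$ words and an $O(\log n)$-bit tag. A logical VM is a constant-depth tree of frames. The leaves hold its words, and an internal frame holds $\Theta(Pw/\log n)$ frame numbers. A table at the front lists the $B$ roots. A tag names the VM and the position of the frame in its tree, so the pointer to any frame can be found from the root in constant time.

When a VM is full, it takes a new leaf and any missing ancestors. When it has $2P$ unused words, it frees its last leaf and any childless ancestors. So any $t$ consecutive operations take or free $O(t/P+B)$ frames. New frames come from a list of free frames, or from the end of memory if that list is empty.

While there are free frames, a background process discards the last frame. If that frame is in use, the process first copies it into a free frame, and writes made during the copy go to both. At a large enough constant number of words per operation, this keeps the number of free frames at $O(B)$. The length of the physical VM follows the number of frames at a constant rate, with a margin of $O(BP)$ words. Partly used frames, free frames, and the margin take $O(BPw)$ bits. Tags and frame numbers take $O((S/P+B)\log n)$ bits.
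\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Let $U=r^2$, and identify $ur+v$ with $(u,v)\in\mathbb Z_r^2$. A Feistel round \cite{LR88} maps $(u,v)$ to $(v+g(u),u)$. Let $\pi$ be a composition of a large constant number of rounds with independent functions $g$. We obtain each $g$ by double tabulation, adding the final table entries modulo $r$ \cite{Sie04,Tho13}. It takes $O(n^\gamma)$ bits and constant time, and it is $n^{\Omega(1)}$-wise independent given a high-probability event about its first table. We condition on these events.

\emph{Part (a).} Fix all but the last two rounds, which compute $y=v+g_1(u)$ and output $(u+g_2(y),y)$. Let $Z\le\min\{\mu B,U\}$ be the total weight. Call the keys with a given $y$ a class. A class has one key for each $u$, selected by $g_1(u)$, and its expected weight is $Z/r$. By Chernoff bounds for limited independence \cite{SSS95}, w.h.p.\ every class has weight $O(Z/r+\log n)$. Fix such a $g_1$.

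A bin is an interval of at most $U/B+1$ outputs, and at most $r/B+2$ of them have a given second coordinate. The contribution of class $y$ to the bin depends only on $g_2(y)$. If $B<r$, each contribution is $O(Z/r+\log n)=O(\log n)$, and their expected sum is at most $Z(r/B+2)/r\le3\mu$. If $B\ge r$, each contribution is at most $3$, and their expected sum is $O(Z/r+\log n)\cdot(U/B+1)/r=O(\log n)$. In both cases a second Chernoff bound gives weight $O(\log^2n)$ w.h.p.

\emph{Almost independence.} Fix a constant number $\kappa$ of distinct keys. Except with probability $O(1/r)$, their first coordinates are distinct after one round, and again after two. Rounds two and three then add independent uniform values. So after three rounds, the images are within total variation distance $O(1/r)$ of a uniform tuple of distinct elements. The transition matrix on such tuples is doubly stochastic, so $3j$ rounds give distance $(O(1/r))^j$, as in \cite{KNR09}. Since $r\ge n^{\gamma/2}$, constantly many rounds make this smaller than any given inverse polynomial.

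\emph{Parts (b) and (c).} We bound the number of bins in question by a statistic $Y=\sum_bY_b$, where $Y_b\ge0$ always and $Y_b\ge1$ if bin $b$ is counted. First suppose that the permutation is uniformly random.

For (b), let $Y_b$ be the tenth elementary symmetric polynomial of the weights in bin $b$. It is at least $1$ when these weights sum to at least $10$, since moving two fractional weights apart, with their sum fixed, does not increase it. Ten given keys share a bin with probability at most $B^{-9}$, so $\E Y\le B\mu^{10}$.

For (c), let $L_b$ be the weight of bin $b$, and let $\bar L_b\le\mu+1\le2\mu$ be its mean under a uniform permutation. Put $Y_b=((L_b-\bar L_b)/\mu)^{10}$. The variable $L_b$ is hypergeometric, so its tenth central moment is at most that of the corresponding binomial \cite{Hoe63}, which is $O(\mu^5)$. Thus $\E Y=O(B\mu^{-5})$.

In both cases let $Y'=\sum_b\min\{Y_b,\log^{30}n\}$ and $y_0=\E Y'\le\E Y$. Except with probability $n^{-\omega(1)}$, every bin has weight at most $\log^3n$ \cite{Hoe63}, and then $Y=Y'$. Exchanging the images of two keys changes $Y'$ by at most $2\log^{30}n$. Exposing the images of the $O(N^{1.1})$ keys of nonzero weight one at a time, Azuma's inequality gives $|Y'-y_0|\le N^{0.6}$ except with probability $n^{-\omega(1)}$. Since $Y\le\poly(n)$, it follows that $\E(Y-y_0)^{2q}\le2N^{1.2q}$ for every constant integer $q\ge1$.

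Now $(Y-y_0)^{2q}$ is a polynomial of degree $20q$ in the indicators of the events $\pi(x)=y$, and the absolute values of its coefficients sum to $n^{O(q)}$. Take $\kappa=20q$ and enough rounds. Then its expectation under our $\pi$ differs by at most $1$ from its expectation under a uniform permutation. By Markov's inequality,
\[
\Pr\bigl[Y>y_0+N^{2/3}\bigr]\le3N^{1.2q-4q/3}=3N^{-2q/15}.
\]
Since $N\ge n^\gamma/2$, a large enough constant $q$ completes the proof.
\end{proof}

\end{document}
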